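\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\M{\mathcal{M}}
\def\Mbar{\overline{\M}}
\def\Mct{\M^{\mathrm{ct}}}
\def\R{\mathsf{R}}
\def\QQ{\mathbb{Q}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Non-Gorenstein tautological rings between $\M_g$ and $\Mbar_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moduli spaces of smooth, compact type and stable curves belong to a chain of $2g$ open subsets of $\Mbar_g$, each carrying a Hodge integral pairing. Starting from Pixton's counterexample on $\M_{25}$ and the earlier counterexamples for compact type and stable curves, we show that for $g\ge 30$ every space in the chain after the first has a non-Gorenstein tautological ring. The failure is unbounded: the socle can occupy arbitrarily many degrees. We also show that the tautological ring of $\M_{25,n}$ is not level for any $n$.
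\end{abstract}

\section{Introduction}

Faber \cite{Faber} conjectured that the tautological ring $\R^*(\M_g)$ is Gorenstein with socle in degree $g-2$. (Coefficients are rational throughout. The \emph{socle} is the space of classes killed by all classes of positive degree, and \emph{Gorenstein} means that it is one-dimensional.) Pixton \cite{Pixton} recently disproved this for $g=25$. The analogous statements for $\Mct_{g,n}$ and $\Mbar_{g,n}$ had been disproved earlier \cite{PT,Petersen,Canning,CLS}.

In these three cases the top degree is evaluated by integrating against $\lambda_g\lambda_{g-1}$, $\lambda_g$ and $1$. Pixton detects his class using a fourth weight, $\lambda_g\lambda_{g-2}$, which belongs to a slightly larger space than $\M_g$. One might therefore hope that duality is restored on a space lying between the classical ones.

There is a natural chain of candidates. For a stable curve $C$, let $t(C)$ be the first Betti number of its dual graph, and let $k(C)$ be the number of its components of positive geometric genus. For $1\le m\le 2g$ define an open subset of $\Mbar_{g,n}$ and a Hodge class by
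\[
\begin{array}{lll}
\M^{(m)}_{g,n}=\{t=0,\ k\le m\}, & \epsilon_m=\lambda_g\lambda_{g-m} &\text{if } m\le g,\\[4pt]
\M^{(m)}_{g,n}=\{t\le m-g\}, & \epsilon_m=\lambda_{2g-m} &\text{if } m\ge g.
\end{array}
\]
Thus
\[
\M_g=\M_g^{(1)}\subset\M_g^{(2)}\subset\dots\subset\M_g^{(g)}=\Mct_g\subset\dots\subset\M_g^{(2g)}=\Mbar_g .
\]
The second half of the chain was studied by Cavalieri and Yang \cite{CY}. The tautological ring of an open subset is defined by restriction from $\Mbar_{g,n}$. The top degree of $\R^*(\M_g^{(m)})$ is $g-3+m$, and $\epsilon_m$ gives a nonzero functional there (Proposition~\ref{prop:top}). So the chain has one space for each top degree from $g-2$ to $3g-3$.

\begin{theorem}\label{thm:main}
Let $g\ge 25$ and $2\le m\le 2g$. If $m\le 6$, assume that $g\ge m+24$. Then $\R^*(\M_g^{(m)})$ is not Gorenstein. In particular, for $g\ge30$ this holds for every $m\ge2$.

The same conclusion holds for any open set $U$ containing $\M_g^{(m)}$ whose curves have at most $m-2$ components of geometric genus $0$.
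\end{theorem}

The last sentence covers the filtration of $\Mbar_g$ by the number of rational components used by Graber and Vakil \cite{GV}.

The ring $\R^*(\M_{25})$ misses being Gorenstein by a single class. Our second result shows that along the chain the socle is unbounded. Put
\[
r(g,m)=\begin{cases}\min(m,g-m)&\text{if } m<g,\\ 2g-m&\text{if } g\le m<2g,\\ g&\text{if } m=2g.\end{cases}
\]

\begin{theorem}\label{thm:socle}
For $g\ge25$, the socle of $\R^*(\M_g^{(m)})$ is nonzero in more than $\log_{35} r(g,m)$ different degrees. In particular, the socle dimensions of $\R^*(\Mct_g)$ and $\R^*(\Mbar_g)$ tend to infinity with $g$.
\end{theorem}

For smooth curves with distinct marked points, the top tautological group $\R^{g-1}(\M_{g,n})$ has dimension $n$ \cite{BSZ}. The analogue of Faber's conjecture then asks that the ring be \emph{level}, meaning that its socle is just this group.

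\begin{theorem}\label{thm:level}
For every $n\ge1$, the ring $\R^*(\M_{25,n})$ is not level.
\end{theorem}

All three theorems hold both in Chow and in cohomology, because we prove vanishing in Chow and nonvanishing in cohomology.

To prove Theorems~\ref{thm:main} and~\ref{thm:socle}, we attach $j$ tails to a central curve and place a known counterexample on each tail. In the main cases, the resulting class $X_j$ has two properties, where $N=g-3+m$:
\begin{enumerate}[(a)]
\item $X_j$ is nonzero on $\M_g^{(m)}$ and has degree at least $N-34j$.
\item Every tautological multiple of $X_j$ of degree greater than $N-j$ vanishes on $\M_g^{(m)}$.
\end{enumerate}
So the socle is nonzero somewhere between degrees $N-34j$ and $N-j$. The idea of spreading a counterexample by gluing maps comes from Canning \cite{Canning} and Canning, Larson and Schmitt \cite{CLS}, and testing against a class that vanishes on the boundary is the method of \cite{Pixton}. What we add is a decoration of the central curve that limits how the tails can degenerate, and the use of many tails at once.

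The results have clear limits. They take the three known counterexamples as input, including Pixton's computer-assisted one. They give no new genus for the unpointed space $\M_g$ itself, and no new case of the conjecture that the Faber-Zagier relations are complete.

Section~\ref{sec:background} states the results we use and treats the top degree. Section~\ref{sec:gluing} constructs the classes $X_j$ and proves the theorems. Section~\ref{sec:questions} lists some questions.

\section{Background}\label{sec:background}

\subsection{Hodge integrals and the top degree}

Let $W\subseteq\Mbar_{g,n}$ be an open union of strata. Call a cohomology class on $\Mbar_{g,n}$ \emph{compactly supported in $W$} if it lies in the image of $H_c^*(W)$. By \cite[Proposition 8.2.7]{Deligne}, this is equivalent to having zero pullback under the gluing map of every stratum outside $W$. By Poincar\'e duality, a class is nonzero in $H^*(W)$ if and only if it pairs nontrivially with some class compactly supported in $W$.

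We use Theorem $\star$ of Graber and Vakil \cite{GV}: a tautological class of degree $i$ on $\Mbar_{g,n}$ vanishes on the open set of curves with fewer than $i-g+1$ components of geometric genus $0$.

\begin{proposition}\label{prop:top}
Let $g\ge1$, $2g-2+n>0$, $1\le m\le 2g$, and $N=g-3+m+n$.
\begin{enumerate}[(a)]
\item $\R^i(\M_{g,n}^{(m)})=0$ for $i>N$.
\item $\epsilon_m$ is compactly supported in $\M_{g,n}^{(m)}$.
\item If $n\ge1$, then $\int_{\Mbar_{g,n}}\epsilon_m\psi_1^N>0$. If $n=0$, then $\int_{\Mbar_g}\epsilon_m\kappa_N>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The case $(m,n)=(1,0)$ is Looijenga's theorem \cite{Looijenga}. In the other cases it suffices, by Theorem $\star$, to show that a curve in $\M_{g,n}^{(m)}$ has at most $m+n-2$ components of genus $0$. This is clear for a smooth curve. For a singular curve, its dual graph satisfies
\[
\sum_v(\operatorname{val}(v)-2)=2t-2+n .
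\]
A vertex of genus $0$ contributes at least $1$, and any other vertex at least $-1$. So there are at most $2t+k+n-2$ vertices of genus $0$. Finally $2t+k\le m$. This is immediate if $m\le g$, and follows from $t+k\le g$ if $m\ge g$.

(b) On a stratum with $t$ loops, the total Chern class of the Hodge bundle is the product of those of the vertices, so $\lambda_i=0$ for $i>g-t$. This leaves only the case of a tree with $k>m$, where $m\le g$. There $\epsilon_m$ pulls back to
\begin{equation}\label{eq:split}
\sum_{\sum a_v=m}\ \prod_{v:\,g_v>0}\lambda_{g_v}\lambda_{g_v-a_v}.
\end{equation}
Each term has some $a_v=0$, so it vanishes by Mumford's relation $\lambda_{g_v}^2=0$.

(c) By the string equation and the definition of $\kappa_N$, we may take $n=1$. The Hodge bundle is nef, and $\epsilon_m$ is a nonnegative combination of its Schur classes. So $\epsilon_m$ is nonnegative on effective cycles \cite[Theorem 8.2.1]{Lazarsfeld}.

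We next find a subvariety on which it is positive. Recall that $\int_{\Mbar_{h,1}}\lambda_h\lambda_{h-1}\psi^{h-1}>0$ for $h\ge1$ \cite{Faber}. For $2\le m\le g$, take a stratum with $m$ tails attached to a marked rational component. By \eqref{eq:split}, $\epsilon_m$ restricts to the product of the classes $\lambda_{g_v}\lambda_{g_v-1}$. For $m=1$ take the whole space. For $m>g$, take $g$ tails of arithmetic genus one, exactly $m-g$ of them nodal (the nodal curve itself if $g=1$). Then $\epsilon_m$ restricts to the product of the classes $\lambda_1$ on the other tails. In each case, $\epsilon_m$ times a monomial in the nef classes $\psi$ has positive integral over the stratum. Approximating nef classes by ample ones gives a subvariety $Z$ of codimension $N$ with $\int_Z\epsilon_m>0$.

The class $\psi$ on $\Mbar_{g,1}$ is nef and big, so $\psi=A+E$ with $A$ ample and $E$ effective. A multiple of $A^N$ is represented by a complete intersection containing $Z$, so $\int\epsilon_mA^N>0$. Moreover
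\[
\psi^N-A^N=E\sum_{a+b=N-1}\psi^aA^b
\]
is a limit of effective classes. Hence $\int\epsilon_m\psi^N\ge\int\epsilon_mA^N>0$.
\end{proof}

\subsection{The three known counterexamples}

For $h\ge2$ and $w\in\{1,h,2h\}$, the top group $\R^{h-3+w+n}(\M_{h,n}^{(w)})$ is one-dimensional \cite{Looijenga,GV}. It is therefore detected by $\epsilon_w$. We use the following results, each of which holds in cohomology.
\begin{enumerate}[(A)]
\item $(h,w)=(25,1)$. There is a kappa polynomial of degree $12$ that is nonzero on $\M_{25}$ and lies in the kernel of the $\lambda_{25}\lambda_{24}$ pairing \cite{Pixton}.
\item $(h,w)=(6,6)$. The tautological ring of $\Mct_6$ is not Gorenstein \cite{CLS}.
\item $(h,w)=(12,24)$. The tautological ring of $\Mbar_{12}$ is not Gorenstein \cite{Canning}.
\end{enumerate}
In each case we obtain homogeneous classes $x_0\in\R^*(\Mbar_h)$ and $\varphi_0\in H^{2*}(\Mbar_h)$, with $\varphi_0$ compactly supported in $\M_h^{(w)}$, such that
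\[
\int_{\Mbar_h}x_0\varphi_0\ne0,\qquad
\int_{\Mbar_h}\epsilon_wx_0y=0\quad\text{for all }y\in\R^*(\Mbar_h).
\]

Let $x$ and $\varphi$ be their pullbacks to $\Mbar_{h,1}$. Put $W=\M_{h,1}^{(w)}$. Its top degree is $e=h-2+w$, which equals $24$, $10$ and $34$ in the three cases. The class $\varphi$ is compactly supported in $W$. The projection formula gives
\begin{equation}\label{eq:phi}
\int_{\Mbar_{h,1}}\varphi=\int_{\Mbar_{h,1}}\varphi x=0,\qquad
\int_{\Mbar_{h,1}}\varphi x\psi=(2h-2)\int_{\Mbar_h}\varphi_0x_0\neq0,
\end{equation}
and also
\begin{equation}\label{eq:kernel}
\int_{\Mbar_{h,1}}\epsilon_wxy=0\quad\text{for all }y\in\R^*(\Mbar_{h,1}).
\end{equation}
Since $\epsilon_w$ detects $\R^e(W)$, every tautological multiple of $x$ of degree at least $e$ vanishes on $W$.

\section{Gluing counterexamples}\label{sec:gluing}

Fix $g\ge25$ and one of the cases (A), (B), (C). Choose $j\ge1$ with $g'=g-jh\ge1$, and choose $m'$ with $1\le m'\le 2g'$. Put
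\[
W'=\M_{g',j}^{(m')},\qquad N'=g'-3+m'+j .
\]
Let
\[
\xi:(\Mbar_{h,1})^j\times\Mbar_{g',j}\to\Mbar_g
\]
attach $j$ tails to a central curve of genus $g'$. Our class is
\[
X_j=\xi_*\bigl(x^{\boxtimes j}\boxtimes\psi_1^{N'}\bigr)\in\R^*(\Mbar_g).
\]

\subsection{Nonvanishing}

\begin{lemma}\label{lem:nonzero}
If an open set $U\subseteq\Mbar_g$ contains $\xi(W^j\times W')$, then $X_j\ne0$ in $H^*(U)$.
\end{lemma}

\begin{proof}
The class $\Phi=\varphi^{\boxtimes j}\boxtimes\epsilon_{m'}$ is compactly supported in $W^j\times W'$. So it is enough to show that $\int\Phi\cdot\xi^*X_j\neq0$.

By the excess intersection formula \cite[Appendix A]{GP}, this integral is a sum over stable trees with two sets of $j$ labelled tails of genus $h$. The \emph{test tails} carry $\varphi$, and the \emph{decorated tails} carry $x$. Every edge of the tree cuts off a tail of at least one kind. An edge that occurs for both kinds contributes the factor $-\psi-\psi'$.

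Consider one test tail, and suppose first that the edge of a decorated tail lies strictly inside it. By stability, a tail of genus $h$ cannot properly contain another. So the decorated tail must contain the complement of the test tail, which forces $g\le 2h$. Since $g\ge25$, we are in case (A). There $\varphi$ vanishes on the whole boundary of $\Mbar_{25,1}$, so the term is zero.

We may therefore assume that the test tail is a single vertex $v$. If $v$ lies in a decorated tail, then it is that tail, again by stability. Otherwise there are two possibilities.
\begin{itemize}
\item The edge at $v$ is not the edge of a decorated tail. Then $v$ carries only $\varphi$, and the term is zero by \eqref{eq:phi}.
\item The edge at $v$ is the edge of a decorated tail, which is then the complement of $v$. So $j=1$ and $g=2h$, and we are in case (A) with $g'=25$. The vertex $v$ carries $\varphi\psi^{N'}$ with $N'\ge24$. But $\varphi$ pairs only with classes of degree $13$, so the term is zero.
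\end{itemize}

What remains are the $j!$ terms in which the test tails are the decorated tails. By \eqref{eq:phi}, each excess factor must contribute its $\psi$ class on the tail. Hence
\[
\int\Phi\cdot\xi^*X_j=j!\,\Bigl(-\int_{\Mbar_{h,1}}\varphi x\psi\Bigr)^{j}\int_{\Mbar_{g',j}}\epsilon_{m'}\psi_1^{N'} .
\]
This is nonzero by \eqref{eq:phi} and Proposition~\ref{prop:top}(c).
\end{proof}

\subsection{Vanishing of multiples}

Call $m'$ \emph{admissible} if
\[
m'\le g'\ \text{ in case (A)},\qquad m'\ge g'\ \text{ in case (B)},\qquad m'=2g'\ \text{ in case (C)}.
\]
For admissible $m'$, put $m=jw+m'$ and $N=g-3+m$. Then
\begin{equation}\label{eq:degree}
N=j+je+N',\qquad \deg X_j=N-j(e-\deg x)\ge N-34j .
\end{equation}

\begin{lemma}\label{lem:vanish}
If $m'$ is admissible, then $X_j$ is nonzero on $\M_g^{(m)}$, and every tautological multiple of $X_j$ of degree greater than $N-j$ vanishes there.
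\end{lemma}

\begin{proof}
Let $V=\xi^{-1}(\M_g^{(m)})$, and set $\M_{g',j}^{(0)}=\emptyset$. We claim that $W^j\times W'\subseteq V$, and that every point $(C_1,\dots,C_j,C')$ of $V$ has the following properties:
\begin{enumerate}[(i)]
\item $C'\in W'$.
\item If $C'\notin\M_{g',j}^{(m'-1)}$, then $C_i\in W$ for all $i$.
\end{enumerate}
Both $t$ and $k$ are additive under $\xi$. In case (A), $V$ consists of the tuples of compact type curves with
\[
k(C')+\sum_i k(C_i)\le m'+j,
\]
and the claim follows because each $k(C_i)\ge1$. In case (B), $V$ is defined by
\[
t(C')+\sum_i t(C_i)\le m'-g'.
\]
The hypothesis of (ii) then gives $t(C')=m'-g'$, and the claim follows again. In case (C) all the spaces are compact and there is nothing to check.

Lemma~\ref{lem:nonzero} now gives the nonvanishing.

Let $y\in\R^*(\Mbar_g)$ be homogeneous. Its pullback $\xi^*y$ is a sum of products $y_1\boxtimes\dots\boxtimes y_j\boxtimes y'$ of homogeneous tautological classes \cite[Appendix A]{GP}. So $X_jy$ is the pushforward of a sum of terms
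\[
xy_1\boxtimes\dots\boxtimes xy_j\boxtimes\psi_1^{N'}y' .
\]
If $\deg y'>0$, the last factor vanishes on $W'$ by Proposition~\ref{prop:top}(a). The term then vanishes on $V$ by (i).

Suppose instead that $y'$ is a scalar and $\deg(xy_i)\ge e$ for some $i$. Then $xy_i$ vanishes on $W$, so it is represented by a cycle in the complement of $W$. By Proposition~\ref{prop:top}(a), $\psi_1^{N'}$ is represented by a cycle in the complement of $\M_{g',j}^{(m'-1)}$. By (ii), the term is represented by a cycle disjoint from $V$.

Every other term pushes forward to degree at most $j+j(e-1)+N'=N-j$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be as in the theorem. The proof of Proposition~\ref{prop:top}(a) shows that $U=\M_g^{(m)}$ is allowed. By Theorem $\star$, the ring $\R^*(U)$ vanishes above degree $N=g-3+m$. By Proposition~\ref{prop:top}, $\epsilon_m$ defines a nonzero functional on $\R^N(U)$. If the ring were Gorenstein, this functional would give a perfect pairing. So it suffices to find a tautological class $X$ that is nonzero on $\M_g^{(m)}$ and satisfies
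\begin{equation}\label{eq:goal}
\int_{\Mbar_g}\epsilon_mXy=0\quad\text{for all }y\in\R^*(\Mbar_g).
\end{equation}
We take $X=X_1$, with the following choices.
\begin{itemize}
\item For $2\le m\le g-24$, use (A) with $m'=m-1$. This is admissible, and Lemma~\ref{lem:vanish} gives both requirements.
\item For $7\le m\le g$, use (B) with $m'=1$. Then $\xi(W\times W')\subseteq\M_g^{(7)}$, so Lemma~\ref{lem:nonzero} applies. The class $\xi^*\epsilon_m$ is divisible by $\lambda_6$ on the tail, so \eqref{eq:goal} follows from \eqref{eq:kernel}.
\item For $g\le m\le 2g-6$, use (B) with $m'=m-6$. This is admissible, so Lemma~\ref{lem:vanish} applies.
\item For $m\ge g+12$, use (C) with $m'=1$. Then $\xi(W\times W')\subseteq\M_g^{(g+12)}$, so Lemma~\ref{lem:nonzero} applies. Here $\epsilon_w=1$, so \eqref{eq:goal} follows from \eqref{eq:kernel}.
\end{itemize}
These ranges cover all values of $m$ in the statement.
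\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
The socle is nonzero in the top degree $N$, which settles the case $r=r(g,m)\le24$. Otherwise let $J=\lfloor(r-1)/24\rfloor\ge1$. Use case (A) if $m<g$, case (B) if $g\le m<2g$, and case (C) if $m=2g$.

For $1\le j\le J$, the choice $m'=m-jw$ is admissible. Indeed, the inequalities needed are
\[
\text{(A)}\ \ j<m\le g-24j,\qquad
\text{(B)}\ \ 6j<g\text{ and }6j\le 2g-m,\qquad
\text{(C)}\ \ 12j<g,
\]
and they follow from $24j<r$.

The highest nonzero graded piece of the ideal generated by $X_j$ lies in the socle. By \eqref{eq:degree} and Lemma~\ref{lem:vanish}, its degree is in $[N-34j,\,N-j]$. Let $s=\lfloor\log_{35}J\rfloor$. For $j=1,35,\dots,35^s$ these intervals are disjoint and do not contain $N$. So the socle is nonzero in at least $s+2$ degrees. Finally, $r\le24(J+1)<35^{s+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
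The ring $\R^*(\M_{g,n})$ vanishes above degree $g-1$, by Theorem $\star$. Buryak, Shadrin and Zvonkine \cite{BSZ} prove that integration against the $n$ classes
\[
\lambda_g\lambda_{g-1}\prod_{i\ne s}\psi_i,\qquad 1\le s\le n,
\]
gives an isomorphism $\R^{g-1}(\M_{g,n})\cong\QQ^n$.

Take $x_0$ and $\varphi_0$ from case (A), and let $\pi:\Mbar_{25,n}\to\Mbar_{25}$ be the forgetful map. Since $\pi_*$ preserves tautological classes, all $n$ integrals vanish on tautological multiples of $\pi^*x_0$. So the ideal generated by $\pi^*x_0$ in $\R^*(\M_{25,n})$ is zero in degree $24$.

The class $\psi_1\cdots\psi_n\,\pi^*\varphi_0$ is compactly supported in $\M_{25,n}$. Indeed, the product of the $\psi$ classes vanishes on each divisor of rational tails for dimension reasons, and $\pi^*\varphi_0$ vanishes on the other boundary divisors. By the dilaton equation,
\[
\int_{\Mbar_{25,n}}\psi_1\cdots\psi_n\,\pi^*(\varphi_0x_0)=48\cdot49\cdots(47+n)\int_{\Mbar_{25}}\varphi_0x_0\ne0 .
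\]
So the ideal is nonzero, and it contains a socle element of degree less than $24$.
\end{proof}

\section{Further questions}\label{sec:questions}

For small $m$, the bound on $g$ in Theorem~\ref{thm:main} reflects only the genus of Pixton's example.

\begin{question}
For $2\le m\le6$, what is the least $g$ for which $\R^*(\M_g^{(m)})$ is not Gorenstein?
\end{question}

The bound in Theorem~\ref{thm:socle} is logarithmic because we locate the socle element coming from $X_j$ only within an interval of length proportional to $j$.

\begin{question}
Do different values of $j$ give linearly independent socle elements? If so, the socle dimension grows at least linearly in $r(g,m)$.
\end{question}

\begin{thebibliography}{99}

\bibitem{BSZ} A. Buryak, S. Shadrin and D. Zvonkine, \emph{Top tautological group of $\M_{g,n}$}, J. Eur. Math. Soc. 18 (2016).

\bibitem{Canning} S. Canning, \emph{The tautological ring of $\Mbar_{g,n}$ is rarely Gorenstein}, preprint, 2024.

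\bibitem{CLS} S. Canning, H. Larson and J. Schmitt, \emph{The Gorenstein property and Pixton's conjecture for compact type moduli}, arXiv:2607.02249.

\bibitem{CY} R. Cavalieri and S. Yang, \emph{Tautological pairings on moduli spaces of curves}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem{Faber} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem{GP} T. Graber and R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

\bibitem{GV} T. Graber and R. Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. 130 (2005).

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

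\bibitem{Looijenga} E. Looijenga, \emph{On the tautological ring of $\M_g$}, Invent. Math. 121 (1995).

\bibitem{Petersen} D. Petersen, \emph{Tautological rings of spaces of pointed genus two curves of compact type}, Compos. Math. 152 (2016).

\bibitem{PT} D. Petersen and O. Tommasi, \emph{The Gorenstein conjecture fails for the tautological ring of $\Mbar_{2,n}$}, Invent. Math. 196 (2014).

\bibitem{Pixton} A. Pixton, \emph{The tautological ring of $\M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\end{thebibliography}

\end{document}
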